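\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{convention}[equation]{Convention}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbN}{\mathbb N}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}\newcommand{\one}{\mathbf 1}
\newcommand{\perf}{\mathsf{perf}}\newcommand{\op}{\mathsf{op}}
\newcommand{\Cat}{\mathsf{Cat}}\newcommand{\id}{\mathrm{id}}
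\DeclareMathOperator{\Mot}{Mot}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Finite models for the universal suspension]{Finite models for the
suspension\\ of non-commutative motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada modelled the suspension of non-commutative motives by an algebra of
infinite matrices. We show that finitely many generators and relations
suffice. Over any commutative ring, every positive or negative power of the
suspension is given by tensoring with a homotopically finitely presented,
hence smooth, dg algebra. The suspension is also given by a finitely
presented ordinary algebra and, in characteristic zero, by an explicit smooth
ordinary algebra with eight generators.
\end{abstract}
\maketitle

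\section{Introduction}
\subsection*{Non-commutative motives}
Fix a commutative ring $k$. A \emph{localizing invariant} of dg categories
over $k$ is a functor to a stable category which preserves filtered colimits
and turns exact sequences into distinguished triangles. Non-connective
$K$-theory, Hochschild homology, cyclic homology and $THH$ are examples. Each
localizing invariant factors through a universal one, denoted $U$, whose
target $\Mot_k$ is the category of \emph{non-commutative motives}
\cite{Duke,BGT}. The functor $U$ is symmetric monoidal, with unit $\one=U(k)$.

\subsection*{Finite models}
The main theorem of \cite{Tab} states that
$U(\Sigma\otimes\cA)\simeq U(\cA)[1]$ for every dg category $\cA$, where
$\Sigma$ is Karoubi's algebra of infinite matrices modulo finite ones.
Kasprowski and Winges \cite{KW}, following Grayson, modelled the desuspension
by binary complexes. Ramzi, Sosnilo and Winges \cite{RSW} then proved that
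every motive is the motive of a category.

These constructions give no control on finiteness; the algebra $\Sigma$, for
instance, is not even countably generated. The natural finiteness condition
is that of To\"en and Vaqui\'e \cite{TV}: a dg algebra is \emph{of finite
type}, or homotopically finitely presented, if it is a homotopy retract of a
dg algebra built from finitely many free cells. Such a dg algebra is smooth.
By compactness, $\one[n]$ is a direct summand of the motive of a dg algebra of
finite type. The difficulty is to remove the complement. For example,
$U(k[t^{\pm1}])$ contains, besides $\one[1]$, a copy of $\one$ and two Nil
terms whose Hochschild homology has infinite rank. Our main result is that
the complement can always be avoided.

\begin{theorem}\label{thm:main}
For every commutative ring $k$ and every $n\in\bbZ$ there is a dg $k$-algebra
$\Sigma_n$ of finite type, defined over $\bbZ$, with isomorphisms
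$$U(\Sigma_n\otimes\cA)\simeq U(\cA)[n]$$
natural in the dg category $\cA$.
\end{theorem}

The algebra $\Sigma$ is concentrated in degree zero. In characteristic zero
this property can be kept as well. Let $S$ be the $\bbQ$-algebra with
generators $x,x^*,s_0,s_1,s_0^*,s_1^*,\theta,u$ and relations
\begin{equation}\label{eq:S}
\begin{gathered}
x^*x=1,\qquad s_i^*s_j=\delta_{ij},\qquad s_0s_0^*+s_1s_1^*=1,\\
xs_0=s_1,\qquad xs_1=s_0x,\qquad x^*s_0=s_1x^*,\\
\theta x=x\theta,\qquad \theta x^*=x^*\theta,\qquad
\theta s_i=s_i(\theta+1),\\
uw=wu=1,\quad\text{where } w:=1-(1-xx^*)s_0 .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:smooth}
The ordinary algebra $S$ is of finite type, and in particular smooth. For
every dg category $\cA$ over a commutative $\bbQ$-algebra there is a natural
isomorphism $U(S\otimes_\bbQ\cA)\simeq U(\cA)[1]$.
\end{theorem}

\begin{theorem}\label{thm:fp}
For every commutative ring $k$ there is a finitely presented ordinary
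$k$-algebra $S_k$ with natural isomorphisms
$U(S_k\otimes\cA)\simeq U(\cA)[1]$.
\end{theorem}

As in \cite{Tab}, the suspension comes from a fully faithful embedding of $k$
into a category with zero motive. In \cite{Tab} the motive vanishes by an
Eilenberg swindle, and Theorem~\ref{thm:fp} is obtained by presenting such a
swindle finitely (Section~\ref{sec:fp}). The other two theorems use different
mechanisms. For Theorem~\ref{thm:main} we start from singularity categories of
multiple elliptic fibres (Section~\ref{sec:fibres}) and create an exceptional
object by gluing (Section~\ref{sec:cone}). For Theorem~\ref{thm:smooth} we
make Nil terms vanish by a commutator identity in $K_1$
(Section~\ref{sec:laurent}).

\subsection*{Applications}
By the universal property of $U$, the three theorems hold with any localizing
invariant in place of $U$. Thus the smooth algebra $S$ has $K_0(S)=0$ and
$K_1(S)=\bbZ$, and its Hochschild homology is $\bbQ$, placed in degree one.
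The proof of Theorem~\ref{thm:main} also gives a finite counterpart of the
realization theorem of \cite{RSW}.

\begin{corollary}\label{cor:main}
Over any commutative ring, each of the following is the motive of a dg
algebra of finite type:
\begin{itemize}
\item[(i)] the cone of $U(F)$, for any functor $F$ between dg categories of
finite type;
\item[(ii)] any object obtained from motives of smooth and proper dg
categories by finitely many shifts and cones.
\end{itemize}
\end{corollary}

Several strengthenings are impossible, already over a field. For $n\neq0$ the
dg algebra $\Sigma_n$ cannot be proper, since the Hochschild homology of a
smooth and proper dg algebra is self-dual. For $n<0$ it cannot be an ordinary
algebra, since $HH_n(\Sigma_n)\neq0$. An ordinary algebra with motive
$\one[1]$ has $K_0=0$, so it is neither commutative nor noetherian. One
question remains open here: we do not know whether a \emph{smooth ordinary}
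algebra with motive $\one[1]$ exists over $\bbZ$ or in positive
characteristic.

\begin{convention}
Dg categories are small and are regarded up to derived Morita equivalence, as
objects of an $\infty$-category $\Cat_k$. So we identify $\cA$ with
$\perf(\cA)$, and a \emph{functor} is a morphism in $\Cat_k$. Tensor products
and colimits of dg categories are derived. Gradings are cohomological. We call
$\cA$ \emph{acyclic} if $U(\cA)=0$. An object is \emph{exceptional} if its
endomorphism complex is $k$.
\end{convention}

\section{Background on dg categories}
We use two properties of $U$ from \cite{Duke,CT,CT1}. A triangle of functors
$F'\to F\to F''$ gives $U(F)=U(F')+U(F'')$. If $\cA$ is smooth and proper, then
$\Hom(U(\cA)[n],U(\cB))=K_n(\cA^\op\otimes\cB)$; in particular every morphism
$U(\cA)\to U(\cB)$ is induced by a functor. Note that if $\cA$ is acyclic, then
so are $\cA^\op$ and $\cA\otimes\cB$.

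\subsection{Finite type}\label{sub:ft}
The dg categories equivalent to a dg algebra of finite type are the compact
objects of $\Cat_k$. They are smooth, and they include the smooth and proper
dg categories; see \cite[\S2]{TV} and \cite[\S3]{AG}. They are stable under
finite colimits, opposites, tensor products and base change. They are also
stable under restriction of scalars from a base such as $\bbZ[a,1/f]$, which
is itself of finite type over $\bbZ$.

Let $\cA$ be of finite type, $M$ a perfect bimodule, and $M\to\cA$ a bimodule
map. Freely adjoining a null-homotopy of this map gives a dg category of
finite type. Indeed, a functor from it to $\cC$ is a functor $F:\cA\to\cC$
together with a null-homotopy of $M\to\cC(F-,F-)$, and the space of such data
commutes with filtered colimits in $\cC$.

\subsection{Exact sequences}\label{sub:exact}
For a full subcategory $\cA\subset\cB$ we have \cite{Drinfeld}
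\begin{equation}\label{eq:quot}
(\cB/\cA)(b,b')=\cone\big(\cB(-,b')\otimes_\cA\cB(b,-)\to\cB(b,b')\big).
\end{equation}
Exact sequences are preserved by tensor products. If $\cB$ is of finite type
and $\cA$ is generated by finitely many objects, then $\cB/\cA$ is a pushout of
$0\leftarrow k\to\cB$, so it is of finite type. By Thomason's theorem
\cite{Thomason}, an object of $\cB/\cA$ lifts to $\cB$ if its class in $K_0$
does.

\subsection{Gluing}
Given a bimodule $M$, let $\cA\sqcup_M\cB$ be the dg category containing $\cA$
and $\cB$, with morphisms $M(a,b)$ from $a\in\cA$ to $b\in\cB$ and none in the
other direction. A functor from it to $\cC$ is a pair of functors $F,G$ together
with a bimodule map $M\to\cC(F-,G-)$. Its motive is $U(\cA)\oplus U(\cB)$. By
\S\ref{sub:ft}, it is of finite type if $\cA$ and $\cB$ are and $M$ is perfect.
For cocycles $m\in M(a,b)$ and $m'\in M(a',b')$ of degree zero,
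\begin{equation}\label{eq:glue}
\Hom(\cone m,\cone m')=\fib\big(\cA(a,a')\oplus\cB(b,b')\to M(a,b')\big),
\end{equation}
where the map is $(f,g)\mapsto m'f-gm$.

\subsection{Toeplitz algebras}\label{sub:toep}
For $d$ even, let $T_d=k\langle x,x^*\rangle/(x^*x-1)$, with $x$ in degree $-d$
and $x^*$ in degree $d$. The idempotent $e=1-xx^*$ defines an exceptional
object, also written $e$. The free module $v_d$ satisfies
$$v_d\simeq e\oplus v_d[d].$$
The elements $x^ie(x^*)^j$ are matrix units, so by \eqref{eq:quot} the quotient
of $T_0$ by $e$ is $k[x^{\pm1}]$.

The algebra $T_d$ is of finite type, because it is resolved by
$k\langle x,x^*,h\rangle$ with $dh=x^*x-1$. To see this, filter by length,
counting $h$ twice. The associated graded complex splits according to words in
$x,x^*$. The summand of a word is a tensor product of contractible two-term
complexes, one for each occurrence of $x^*x$.

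\section{Multiple fibres}\label{sec:fibres}
In this section we construct an acyclic dg category of finite type over
$\bbZ$. For $\ell=2,3$ let $k_\ell=\bbZ[a,1/\Delta]$ and let $E'$ be the
elliptic curve over $k_\ell$, of discriminant $\Delta$, given by
\begin{align*}
\ell=2:&\quad Y^2+aXY=X^3+X, &\Delta&=a^4-64,\\
\ell=3:&\quad Y^2+aXY+Y=X^3, &\Delta&=a^3-27.
\end{align*}
The point $(0,0)$ has order exactly $\ell$ in every fibre. Let $E$ be the
quotient of $E'$ by the subgroup it generates. The dual isogeny $\pi:E\to E'$
has kernel $\mu_\ell$ \cite[\S2.8]{KM}. Hence
$\pi_*\cO_E=\bigoplus_{i\in\bbZ/\ell}L^i$ for a line bundle $L$ with
$L^\ell\simeq\cO$. We obtain an exact monoidal functor
$B\mapsto B^\sim=\bigoplus_iB_i\otimes L^i$ from $k_\ell$-modules with a weight
grading by $\bbZ/\ell$ to sheaves on $E'$.

Put $\Lambda=k_\ell[x]/(x^\ell)$, with $x$ of weight one, and
$$Z=\Spec_{E'}\Lambda^\sim=(\Spec\Lambda\times E)/\mu_\ell,\qquad
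\cQ_\ell=\cD^b(\mathrm{coh}\,Z)/\perf(Z).$$
Thus $Z$ is a fibre of multiplicity $\ell$ in an isotrivial elliptic
fibration. We regard $\cQ_\ell$ as a dg category over $\bbZ$.

\begin{lemma}\label{lem:Qft}
The dg category $\cQ_\ell$ is of finite type.
\end{lemma}
\begin{proof}
The category $\perf(E')$ is smooth and proper over $k_\ell$, hence of finite
type over $\bbZ$. Since $E'=Z_{\mathrm{red}}$ is regular, the object $\cO_{E'}$
generates $\cD^b(\mathrm{coh}\,Z)$ under the action of $\perf(E')$. So
$\cD^b(\mathrm{coh}\,Z)$ is the category of compact modules over the sheaf of
dg algebras $\Omega^\sim$, where
$\Omega=\mathbb R\!\Hom_\Lambda(k_\ell,k_\ell)$.

The bar resolution gives $\Omega=k_2\langle\xi_1\rangle$ for $\ell=2$, and
$\Omega=k_3\langle\xi_1,\xi_2\rangle$ with $d\xi_2=\xi_1^2$ for $\ell=3$. Here
$\xi_i$ has degree $1$ and weight $-i$. Adjoining $\xi_i$ is an instance of the
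operation of \S\ref{sub:ft}, with $M$ induced from a shift of the kernel
$L^{-i}$ on the diagonal of $E'$. This kernel is perfect because $E'$ is smooth
over $\bbZ$. Therefore $\cD^b(\mathrm{coh}\,Z)$ is of finite type. Finally,
$\perf(Z)$ is generated by one object.
\end{proof}

\begin{lemma}\label{lem:tors}
A power of $\ell$ annihilates $U(\cQ_\ell)$.
\end{lemma}
\begin{proof}
Let $\lambda\in\End U(\cQ_\ell)$ be induced by tensoring with $L$. Then
$1-\lambda$ is nilpotent, because $1-[L]$ is nilpotent in $K_0(E')$.

Let $P=k_\ell[x,y]/(x^\ell-y^\ell)$, with $x,y$ of weight one. Call a
weight-graded $P$-module $B$ \emph{admissible} if it is finitely generated
projective over $k_\ell[x]$ and over $k_\ell[y]$. The bimodule
$(B/x^\ell B)^\sim$ then defines an exact endofunctor of $\mathrm{coh}\,Z$ which
preserves vector bundles. We get a class $[B]\in\End U(\cQ_\ell)$, additive in
short exact sequences.

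If $B$ is admissible and surjects onto $k_\ell=P/(x,y)$, then the kernel $B'$
is admissible. The difference $[B]-[B']$ does not depend on the surjection, as
one sees by taking the fibre product of two of them. Taking $B=P/(x-y)$ shows
that it equals $1-\lambda$. Shifting weights multiplies it by a power of
$\lambda$.

Now let $P'=k_\ell[x,\zeta]/(\zeta^\ell-1)$, with $\zeta$ of weight zero and
$y=\zeta x$. It is admissible and contains $P$. The quotient
$P'/P=\bigoplus_{i<\ell}\zeta^ik_\ell[x]/(x^i)$ is a finite extension of weight
shifts of $k_\ell$. Moreover $[P]=0$, since the corresponding functor is
push-forward to $E'$ followed by pull-back, and this lands in $\perf(Z)$. Thus
$[P']\in(1-\lambda)\bbZ[\lambda]$ is nilpotent.

We compute $[P']$ in a second way. The group $E$ acts on $Z$ by translation,
and the action map $E\times Z\to Z$ is smooth and proper. Convolution with a
perfect complex on $E$ therefore preserves $\cD^b(\mathrm{coh}\,Z)$ and
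$\perf(Z)$. This gives an additive map $K_0(E)\to\End U(\cQ_\ell)$. It sends
$[\cO_0]$ to $1$. It sends $[\cO_{\mu_\ell}]$ to $[P']$, because $\mu_\ell$ acts
on $Z$ by rescaling $x$.

By Abel's theorem the divisors $\ell\cdot\mu_\ell$ and $\ell^2\cdot(0)$ are
linearly equivalent on the generic fibre of $E$. They are so on $E$, since
$k_\ell$ is factorial and the fibres are integral. The divisors $(0)$ and
$\mu_\ell=\pi^{-1}(0)$ have trivial conormal bundles, as
$\mathrm{Pic}(k_\ell)=0$. Hence $\ell[\cO_{\mu_\ell}]=\ell^2[\cO_0]$ in
$K_0(E)$. We conclude that $\ell^2=\ell[P']$ is nilpotent.
\end{proof}

We now combine the two primes, as Gorchinskiy and Orlov did in their
construction of phantom categories \cite{GO}. Periodic categories whose
$\mathbb A^1$-homotopy invariants vanish were considered in \cite{GS}.

\begin{proposition}\label{prop:Q}
The dg category $\cQ=\cQ_2\otimes\cQ_3$ is acyclic and of finite type. There
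are a functor $\cQ\to\bbZ[\beta^{\pm1}]$, with $\beta$ of degree $2$, and an
object $q\in\cQ$ whose image has $\bbZ[\beta^{\pm1}]$ as a direct summand.
\end{proposition}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:Qft} and~\ref{lem:tors}. By
tensoring over $\bbZ[\beta^{\pm1}]$, it suffices to prove the second for each
$\cQ_\ell$.

The ring $k'=k_\ell/(\Delta-1)$ is non-zero, finite and free over $\bbZ$. The
zero section gives a regular immersion $\Spec k'\to E'$, and $Z$ is flat over
$E'$. Pulling back and then restricting scalars gives a functor from
$\cQ_\ell$ to the singularity category of $\bbZ[x]/(x^\ell)$. It sends
$q=\cO_{E'}$ to a non-zero sum of copies of the generator $\bbZ$. By the
periodic resolution, the endomorphism algebra of this generator has cohomology
$\bbZ$ in every degree, with an invertible class $\beta$ of degree $2$. So it
is free of rank two over $\bbZ[\beta^{\pm1}]$. Compose with $\Hom(\bbZ,-)$.
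\end{proof}

\section{An exceptional object}\label{sec:cone}
In this section, again over $\bbZ$, we construct a substitute of finite type
for Karoubi's cone. All morphism complexes of $\cQ$ are periodic. We first
map $\cQ$ to a category with an exceptional object, and then transfer this
object to an acyclic category.

\begin{lemma}\label{lem:T}
There are a dg category $\cT$ of finite type, a functor $V:\cQ\to\cT$, and an
endomorphism $p$ of $V(q)$ whose cone is an exceptional object $e$.
\end{lemma}
\begin{proof}
In $T_2\otimes T_{-2}$ consider
$v=(v_2\otimes e)\oplus(e\otimes v_{-2}[-2])$. By \S\ref{sub:toep},
$$v\simeq(v_2[2]\otimes e)\oplus(e\otimes e)\oplus(e\otimes v_{-2}[-2])
\simeq v[2].$$
Put $\cT=T_0\otimes T_2\otimes T_{-2}$ and write $e$ for $e\otimes e\otimes e$.
A functor out of $\bbZ[\beta^{\pm1}]$ is an object together with an isomorphism
to its double shift. So $v_0\otimes v$ defines a functor
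$\bbZ[\beta^{\pm1}]\to\cT$. Let $V$ be its composite with the functor of
Proposition~\ref{prop:Q}. Then $V(q)$ has $v_0\otimes e\otimes e$ as a summand.
Since $v_0\simeq v_0\oplus e$, we get $V(q)\simeq V(q)\oplus e$. Let $p$ be the
inclusion of the first summand.
\end{proof}

\begin{lemma}\label{lem:pair}
There is an acyclic dg category $\cA$ of finite type with objects $y,z$ such
that $\cA(y,z)\simeq\bbZ$.
\end{lemma}
\begin{proof}
Let $\cB=\cQ\sqcup_M\cQ$, where $M(a,b)=\cQ(q,b)\otimes\cQ(a,q)$ is freely
generated by an arrow $m$ between the two copies of $q$. It is acyclic and of
finite type. Let $F:\cB\to\cT$ be the functor which is $V$ on both copies and
sends $m$ to $p$. Then $F(\cone m)\simeq e$.

Put $\cA=\cB^\op\otimes\cT$, which is again acyclic and of finite type. The
$\cA$-module $z(b,t)=\cT(t,Fb)$ is obtained from the diagonal bimodule of $\cB$
by extension of scalars along $\id\otimes F$. It is perfect because $\cB$ is
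smooth. For $y=(\cone m)\otimes e$, the Yoneda lemma gives
$\cA(y,z)=\cT(e,e)=\bbZ$.
\end{proof}

\begin{proposition}\label{prop:cone}
There is an acyclic dg category $\Gamma$ of finite type which contains an
exceptional object $e$.
\end{proposition}
\begin{proof}
Take $\cA,y,z$ as in Lemma~\ref{lem:pair}, and a generator $\iota:y\to z$. Let
$M(a,b)$ be the fibre of
$$\big(\cA(y,b)\otimes\cA(a,y)\big)\oplus\big(\cA(z,b)\otimes\cA(a,z)\big)
\longrightarrow\cA(y,b)\otimes\cA(a,z),$$
where the map is $g\otimes f\mapsto g\otimes\iota f$ on the first summand and
$g\otimes f\mapsto-g\iota\otimes f$ on the second. This bimodule is perfect.
So $\Gamma=\cA\sqcup_M\cA$ is acyclic and of finite type.

Let $A_y$ and $A_z$ be the cohomology rings of $\cA(y,y)$ and $\cA(z,z)$. Their
actions on $\iota$ give augmentations $\varepsilon$ to $\bbZ$. These are
surjective, so
$$H^*M(y,z)=\{(f,g)\in A_y\times A_z:\varepsilon(f)=\varepsilon(g)\}.$$
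Let $e$ be the cone of a cocycle representing $(1,1)$. By \eqref{eq:glue},
$\Gamma(e,e)$ is the fibre of a map which on cohomology is
$$A_y\oplus A_z\to H^*M(y,z),\qquad
(f,g)\mapsto\big(f-\varepsilon(g),\ \varepsilon(f)-g\big).$$
This map is surjective, with kernel $\bbZ\cdot(1,1)$. Hence $e$ is exceptional.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Since $U$ is monoidal, we only need dg categories of finite type with motives
$\one[1]$ and $\one[-1]$; their tensor powers give the $\Sigma_n$. Base change
to $k$ followed by $U$ is a localizing invariant, so we may work over $\bbZ$.

\subsection*{The suspension}
Put $\Sigma_1=\Gamma/\langle e\rangle$, which is of finite type. The exact
sequence $\bbZ\to\Gamma\to\Sigma_1$ gives $U(\Sigma_1)\simeq\one[1]$.

\subsection*{Mapping cones}
The following construction is modelled on the factorizations of \cite{RSW},
with $\cA\otimes\Gamma$ in place of an ind-completion. Given $F:\cA\to\cB$, put
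$$M_F(b,c)=(\cA\otimes\Gamma)(-\otimes e,c)\otimes_\cA\cB(b,F-),\qquad
\cG(F)=\cB\sqcup_{M_F}(\cA\otimes\Gamma).$$
Since $e$ is exceptional, $M_F(b,a\otimes e)=\cB(b,Fa)$. So there is a natural
arrow $Fa\to a\otimes e$. By \eqref{eq:glue}, its cone defines a fully faithful
functor $\cA\to\cG(F)$. Let $C(F)$ be the quotient.

\begin{lemma}\label{lem:mc}
The map $U(\cB)\to U(C(F))$ identifies $U(C(F))$ with the cone of $U(F)$. If
$\cA$ and $\cB$ are of finite type, then so is $C(F)$.
\end{lemma}
\begin{proof}
We have $U(\cG(F))=U(\cB)$, and $\cA\to\cG(F)$ induces $-U(F)$. The bimodule
$M_F$ is induced from the diagonal of $\cA$, so it is perfect when $\cA$ is
smooth.
\end{proof}

\subsection*{The desuspension}
We first find the motive $\one[-1]$ on a full subcategory of a dg category of
finite type. For this we present a cell algebra as a quotient of a directed
category, as in \cite{Efimov}.

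Let $\cC$ be the dg category with objects $0,1,2$, freely generated by arrows
$a_i,t_i:i-1\to i$ of degree $0$, for $i=1,2$, and $h,h':0\to2$ of degree $-1$,
with
$$dh=a_2t_1-t_2a_1,\qquad dh'=t_2t_1-a_2t_1.$$
Then $U(\cC)=\one^3$. The quotient of $\cC$ by the cones of $a_1,a_2$ is the dg
algebra $R$ obtained by setting $a_1=a_2=1$. It lives in non-positive degrees,
and $H^0R=\bbZ[t]/(t^2-t)=\bbZ^2$. The idempotent $t$ splits the free module
into two summands. These define a functor $i:\bbZ^2\to R$, which is a section
of the projection $r:R\to\bbZ^2$.

Let $F=\id\oplus ir[1]:R\to R$. Then $U(F)=1-U(ir)$ is the projector with
kernel $\one^2$, so
$$U(C(F))=\one^2\oplus\one[1]^2 .$$
The category of perfect bimodules containing $M_F$ is acyclic, so its $K_0$ is
zero. By \S\ref{sub:exact}, $M_F$ lifts along $\cC\to R$ to a perfect bimodule
$M'$. Put $\cG'=\cC\sqcup_{M'}(R\otimes\Gamma)$; it is of finite type. By the
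universal property of gluing, its quotient by the cones of $a_1,a_2$ is
$\cG(F)$. Hence $C(F)=\cG'/\cD$, where $\cD$ is generated by these two cones and
by a lift of $c\oplus c[1]$, with $c$ a generator of the kernel of
$\cG(F)\to C(F)$.

The map $U(\cG')=\one^3\to\one^2\oplus\one[1]^2$ sends each of the three
generators to the class $(1,1,0,0)$ of the free $R$-module. Therefore
$$U(\cD)\simeq\one^4\oplus\one[-1].$$
Choose a functor $G:\bbZ^4\to\cD$ inducing the inclusion of $\one^4$. Put
$\cD'=C(G)$ and $\cE=C(\bbZ^4\to\cD\subset\cG')$. By Lemma~\ref{lem:mc},
$U(\cD')\simeq\one[-1]$ and $\cE$ is of finite type. By \eqref{eq:quot}, $\cD'$
is a full subcategory of $\cE$, and it is generated by finitely many objects.
Consequently
$$\Sigma_{-1}=(\cE\otimes\cE\otimes\Gamma)\big/
(\cD'\otimes\cD'\otimes\langle e\rangle)$$
is of finite type. Its motive is $U(\cD'\otimes\cD')[1]\simeq\one[-1]$. \qed

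\begin{proof}[Proof of Corollary~\ref{cor:main}]
Lemma~\ref{lem:mc} holds over $k$, with $\Gamma\otimes k$ in place of $\Gamma$,
and gives (i). An object as in (ii) is obtained from $0$ by repeatedly taking
the cone of a morphism out of some $U(\cA)[n]$, with $\cA$ smooth and proper. Up
to a shift, a morphism $U(\cA)[n]\to U(\cB)$ is induced by a functor
$\cA\to\Sigma_{-n}\otimes\cB$. So (ii) follows by induction from (i) and
Theorem~\ref{thm:main}.
\end{proof}

\section{Twisted Laurent polynomials}\label{sec:laurent}
In this section and the next, $k=\bbQ$. Let $C$ be a small $k$-linear category
with an automorphism $\phi$; we write it as an algebra with several objects. Let
$L=C[t^{\pm1}]$ be the orbit category, with $ct=t\phi(c)$. Put $R_+=C[t]$ and
$R_-=C[t^{-1}]$. Let $N_\pm$ be the cone of the split monomorphism
$U(C)\to U(R_\pm)$.

Let $\cN$ be the kernel of the quotient functor $R_+\to L$, and let
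$\partial:U(L)\to U(\cN)[1]$ be the boundary map. The category $\cN$ is generated
by the image of the functor $i:C\to\cN$ which makes $t$ act as zero.
Restriction of scalars gives a retraction $j$ of $i$. Write
$U(\cN)[1]=U(C)[1]\oplus N'$ accordingly.

The next lemma is the twisted Bass--Heller--Swan theorem; see \cite{LS,KK}. We
recall the proof in our setting.

\begin{lemma}\label{lem:BHS}
We have $U(L)\simeq\cone(1-U(\phi))\oplus N_+\oplus N_-$, and $\partial$ induces
an isomorphism $N_-\to N'$.
\end{lemma}
\begin{proof}
Let $\cK=C\sqcup_{C\oplus Ct}C$. Inverting the arrows $1$, the arrows $t$, or
both, gives $R_+$, $R_-$ or $L$. By \eqref{eq:glue}, the cones of the two
families of arrows are mutually orthogonal. So $\cN$ is also the kernel of
$\cK\to R_-$, and we get a triangle $U(\cK)\to U(R_+)\oplus U(R_-)\to U(L)$. Its
first map sends $U(\cK)=U(C)^2$ to the summand $U(C)^2$ by the matrix
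$\left(\begin{smallmatrix}1&1\\1&U(\phi)^{\pm1}\end{smallmatrix}\right)$. This
proves the first claim. The cone of $U(C)\xrightarrow{i}U(\cN)\to U(\cK)$ is a
copy of $U(C)$, which maps to $U(R_-)$ by the inclusion. The second claim
follows from the octahedral axiom.
\end{proof}

We describe the inverse of this isomorphism by a class in $K_1$. The
construction is in the spirit of the action of Witt vectors on Nil groups
\cite{Weibel}. Consider the $R_+$-$R_-$-bimodule
$$W=\varprojlim_n\,(R_+/t^nR_+)\otimes_CR_-$$
and its algebra $A$ of bimodule endomorphisms. The latter contains
$\tau:a\otimes b\mapsto at\otimes t^{-1}b$. Left multiplication by $t$ is
injective on $R_+\otimes_CR_-$ and on $W$, with the same cokernel. So for
$V\in\cN$ the module $V\otimes_{R_+}W\simeq V\otimes_CR_-$ is perfect. We obtain a
functor $\cN\otimes A\to R_-$, and hence a homomorphism
$$K_1(A)=\Hom(\one[1],U(A))\longrightarrow\Hom(U(\cN)[1],U(R_-)).$$
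Let $\kappa(g):N'\to N_-$ be the component of the image of $g\in K_1(A)$.

\begin{lemma}\label{lem:kappa}
The morphism $\kappa(1-\tau)$ is invertible.
\end{lemma}
\begin{proof}
Define bimodule maps $f,f':R_+t\otimes_CR_+\to R_+\otimes_CR_+$ by
$$f(at\otimes b)=a\otimes tb,\qquad f'(at\otimes b)=a\otimes tb-at\otimes b.$$
They are injective, with cokernels $R_+\otimes_CC$ and $R_+$. So they give
natural transformations of functors $\cN\to R_+$, with cones $ij$ and $\id_\cN$.
Over $L$ both become invertible, and $f'f^{-1}=1-\tau$.

The Kronecker quiver has derived category $\perf(\mathbb P^1)$. Thus $(f,f')$
defines a functor $\cN\otimes\perf(\mathbb P^1)\to R_+$. It maps the localization
sequence of $\mathbb G_m\subset\mathbb P^1$, tensored with $\cN$, to
$\cN\to R_+\to L$. The boundary of the coordinate in $K_1(\mathbb G_m)$ is the
difference of the two missing points. Hence the morphism attached to $1-\tau$,
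followed by $\partial$, is $\pm(1-U(ij))$. This is $\pm1$ on $N'$, and we
conclude by Lemma~\ref{lem:BHS}.
\end{proof}

\begin{proposition}\label{prop:nil}
Suppose that the centre of $C$ contains an element $\theta$ with
$\phi(\theta)=\theta+1$. Then $N_+=N_-=0$.
\end{proposition}
\begin{proof}
Define $\vartheta\in A$ by $a\otimes b\mapsto a\theta\otimes b$. Then
$\vartheta\tau=\tau(\vartheta-1)$. The series
$g=\sum_{n\geq1}\tau^n\vartheta^{n-1}/n!$ converges in $A$, and
$\vartheta g-g\vartheta=-\tau(1+g\vartheta)$. We get an identity between units
$$1+\vartheta g=(1-\tau)(1+g\vartheta).$$
In any ring, units $1+ab$ and $1+ba$ have the same class in $K_1$. So
$\kappa(1-\tau)=0$, and $N_-=0$ by Lemma~\ref{lem:kappa}. Replacing
$(\phi,\theta)$ by $(\phi^{-1},-\theta)$ gives $N_+=0$.
\end{proof}

Let $N$ be the cone of $\one\to U(k[x])$. A homomorphism
$\psi:k[x]\to\mathsf M_d(k[x])$ induces endomorphisms of $U(k[x])$ and of $N$,
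which we also denote by $\psi$. We need the two cases
$$\sigma(x)=x+1,\qquad F(x)=\begin{pmatrix}0&x\\1&0\end{pmatrix}.$$

\begin{proposition}\label{prop:N}
The colimit of $N\xrightarrow{F}N\xrightarrow{F}\cdots$ is zero, and
$1-2\sigma$ is invertible on $U(k[x])$.
\end{proposition}
\begin{proof}
Take $C=k$ and $x=t^{-1}$. Then $N_-=N$, the ring $W=k[x][[t]]$ acts on itself,
and $\tau=xt$. The category $\cN$ is the derived category of $k[[t]]$-modules of
finite length. For $g$ in the group $G=1+tW$, the morphism $\kappa(g)$ is given
by the action of $g$ on $V\otimes k[x]$. From this description:
\begin{itemize}
\item $\psi\circ\kappa(g)=\kappa(\det\psi(g))$, with $\psi$ applied to the
coefficients of $g$;
\item $\kappa(g)\circ s_*=\kappa(g(x,s))$, where $s_*$ is restriction of scalars
along $t\mapsto s\in tk[[t]]$;
\item $\kappa(g)=0$ if $g$ does not involve $x$.
\end{itemize}
Let $\nu$ be the isomorphism $\kappa(1-xt)$. Since $\det(1-tF(x))=1-xt^2$, we
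have $F\nu=\nu\,(t^2)_*$. The category $\cN$ is generated by the simple module,
whose endomorphism complex is $k\oplus k[-1]$. The functor $(t^2)_*$ fixes this
module and splits its self-extension $k[t]/(t^2)$. So the colimit of $\cN$ along
$(t^2)_*$ is $k$. This proves the first claim.

Next, $1-(x+1)t=(1-t)(1-xs)$ for $s=t/(1-t)$, so $\sigma\nu=\nu s_*$. The group
$G$ is complete for the $t$-adic filtration, with graded pieces $k[x]$. On these
pieces the substitution $t\mapsto s$ acts trivially, and $\sigma$ acts locally
unipotently. So there are $g,g'\in G$ with
$$g\cdot\sigma(g)^{-2}=1-xt=g'\cdot g'(x,s)^{-2}.$$
Then $(1-2\sigma)\kappa(g)=\nu=\kappa(g')(1-2s_*)$. Thus $1-2\sigma$ has both a
right and a left inverse on $N$. On $\one\subset U(k[x])$ it acts as $-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:smooth}}
Let $T=T_0$ be the Toeplitz algebra. Define
$\phi:T[\theta]\to\mathsf M_2(T[\theta])$ by
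$$\phi(x)=\begin{pmatrix}0&x\\1&0\end{pmatrix},\qquad
\phi(x^*)=\begin{pmatrix}0&1\\x^*&0\end{pmatrix},\qquad
\phi(\theta)=\theta+1 .$$
Note that $\phi(e)=\mathrm{diag}(e,0)$. Let $\Gamma'$ be the algebra defined by
the first three lines of \eqref{eq:S}, without the generator $u$. These
relations say that $\Gamma'$ is obtained from $T[\theta]$ by adjoining an
invertible row $s=(s_0,s_1)$ with $cs=s\phi(c)$ for all $c\in T[\theta]$. One may
think of $x$ and $s_0$ as the maps $n\mapsto n+1$ and $n\mapsto2n$ of $\bbN$, as
in the $2$-adic ring algebra of Larsen and Li \cite{LL}.

Applying $\phi$ to matrix entries gives an endofunctor of the category of
finitely generated free $T[\theta]$-modules. Let $C$ be the sequential colimit
along this endofunctor. Then $\phi$ induces an automorphism of $C$; let $L$ be
the orbit category. As an additive category, $L$ is obtained from the free
$T[\theta]$-modules by adjoining a natural isomorphism $\phi\simeq\id$. So it
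is generated by the module of rank one, whose endomorphism algebra is
$\Gamma'$. In particular $\Gamma'$ is $\bbZ$-graded, with $s_i$ of weight one.

\begin{proposition}
The algebra $\Gamma'$ is acyclic and of finite type.
\end{proposition}
\begin{proof}
The coequalizer of $\id$ and $\phi$ on $T[\theta]$ in $\Cat_k$ is computed by
first inverting $\phi$ and then taking $\bbZ$-orbits. So it is $L$, which is
therefore of finite type.

The elements $\theta+m$, taken in the $m$-th term of the sequence, define a
central element of $C$ as in Proposition~\ref{prop:nil}. By Lemma~\ref{lem:BHS},
it remains to show that $1-\phi$ is invertible on $U(C)$. It is enough to show
this on $U(T[\theta])=U(T)\otimes U(k[\theta])$.

The subalgebras $k[x]$ and $k[x^*]$ give a map $\one\oplus N\oplus N\to U(T)$. We
claim that its cone $X$ is zero. By Lemma~\ref{lem:BHS}, its composite with
$U(T)\to U(k[x^{\pm1}])$ has cone $\one[1]$. The latter map also has cone
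$\one[1]$, by \S\ref{sub:toep}. So $X$ is the fibre of some
$d\in\End(\one[1])=\bbZ$. Since $[e]=0$ in $K_0(T)$, the boundary map
$U(k[x^{\pm1}])\to\one[1]$ is split surjective. It factors through $d$, so
$d=\pm1$ and $X=0$.

Now $\phi$ preserves $\one\otimes U(k[\theta])$ and acts on it as $2\sigma$. By
Proposition~\ref{prop:N}, $1-\phi$ is invertible there. On the quotient
$(N\oplus N)\otimes U(k[\theta])$ it acts as $(F\oplus F)\otimes\sigma$, whose
sequential colimit is zero by the same proposition. The cone of $1-\phi$ does
not change when $\phi$ is inverted. So $1-\phi$ is invertible on the quotient
too.
\end{proof}

Since $\phi^m(e)=\mathrm{diag}(e,0,\ldots,0)$ and $eT[\theta]e=k[\theta]$, the
description of $L$ gives
$$D:=e\Gamma'e=\bigoplus_{n\in\bbZ}z^nk[\theta],\qquad z=es_0=s_0e,\qquad
\theta z=z(\theta+1).$$
This is the algebra of differential operators on $\mathbb G_m$. Let $H$ be the
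cone of left multiplication by $w=1-z$ on $\Gamma'$. As $w$ is the identity on
$(1-e)\Gamma'$, the object $H$ lies in $\perf(D)\subset\perf(\Gamma')$. There it
is the module $D/(1-z)D\simeq k[\theta]$. Its endomorphism complex is the fibre
of
$$k[\theta]\to k[\theta],\qquad f(\theta)\mapsto f(\theta)-f(\theta+1).$$
In characteristic zero this map is surjective with kernel $k$. So $H$ is
exceptional, and $\Gamma'/\langle H\rangle$ is of finite type with motive
$\one[1]$.

It remains to identify this quotient with $S$. Since $z$ has weight one, $w$ is
neither a left nor a right zero divisor. By \eqref{eq:quot}, the endomorphism
complex of $\Gamma'$ in the quotient is the cone of a map
$$(\Gamma'/\Gamma'w)\otimes_k(\Gamma'/w\Gamma')[-1]\longrightarrow\Gamma' .$$
So it is concentrated in degree zero. It is the initial dg algebra under
$\Gamma'$ in which $w$ is invertible, and hence it is the ordinary algebra
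$\Gamma'[w^{-1}]=S$; compare \cite{NR}. The theorem follows by base change and
the monoidality of $U$. \qed

\section{Proof of Theorem~\ref{thm:fp}}\label{sec:fp}
Here $k$ is arbitrary. We construct an algebra with an infinite sum
endomorphism $\phi$ such that $\phi^2$ can be expressed through $\phi$. This
makes finitely many relations sufficient. The idea comes from the finite
presentation of Thompson's group by a conjugacy idempotent \cite{FH}.

Let $Y=\bbN\sqcup(Y\times Y)$ be the set of finite planar binary trees with
leaves labelled in $\bbN$. Write $y\wedge y'$ for the tree $(y,y')$. Put
$y^+=y+1$ for $y\in\bbN$, and $y^+=y$ otherwise. Let $I=Y\times I$ be the set of
sequences in $Y$ which are eventually $0$. On the free module $kI$ define
$$\alpha(h)=(0,h),\qquad\beta(y,h)=(y^+,h),\qquad
\gamma(y,y',h)=(y\wedge y',h).$$
Let $e$ be the projection onto the zero sequence, and let $*$ denote
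transposition. For an operator $a$ put $\phi(a)(y,h)=(y,ah)$. Then
\begin{equation}\label{eq:R0}
\begin{gathered}
\alpha^*\alpha=\beta^*\beta=\gamma^*\gamma=\alpha\alpha^*+\beta\beta^*=1,\qquad
\alpha^*\beta=\alpha^*\gamma=0,\\
\beta\gamma=\beta^*\gamma=\gamma,\qquad \alpha e=\alpha^*e=e^2=e,
\end{gathered}
\end{equation}
and, for every $a$,
\begin{equation}\label{eq:R1}
\phi(a)\alpha=\alpha a,\qquad\phi(a)\beta=\beta\phi(a),\qquad
\phi(a)\gamma=\gamma\phi^2(a).
\end{equation}

Let $P$ be the free $k$-algebra on the seven letters
$g\in\{\alpha,\alpha^*,\beta,\beta^*,\gamma,\gamma^*,e\}$ and seven further
letters $g'$. Define $\phi:P\to P$ by $\phi(g)=g'$ and
$\phi(g')=\gamma^*g'\gamma$. It commutes with the anti-involution $*$ determined
by $e^*=e$ and $(g')^*=(g^*)'$. Let $\mathcal R\subset P$ be the finite set
consisting of the relations \eqref{eq:R0}, the relations \eqref{eq:R1} for the
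fourteen letters $a$, and their transposes. Put
$$\Gamma''=P/(\mathcal R,\phi\mathcal R),\qquad S_k=\Gamma''/(e).$$
Let $P$ act on $kI$, with $g'$ acting as $\phi(g)$. This action intertwines the
two maps $\phi$, so it factors through $\Gamma''$.

\begin{lemma}
The algebra $\Gamma''$ is acyclic.
\end{lemma}
\begin{proof}
The set of $a\in P$ satisfying \eqref{eq:R1} in $\Gamma''$ is a subalgebra, so it
is all of $P$. In particular $\phi^2(a)=\gamma^*\phi(a)\gamma$ in $\Gamma''$ for
all $a\in P$. So $\phi^2\mathcal R$ vanishes in $\Gamma''$, and $\phi$ descends to
$\Gamma''$. The row $(\alpha,\beta)$ is invertible and conjugates
$\mathrm{diag}(a,\phi(a))$ to $\phi(a)$. Hence $\id+U(\phi)=U(\phi)$.
\end{proof}

\begin{lemma}\label{lem:ideal}
We have $e\Gamma''e=k$. The $k$-modules $\Gamma''e$ and $e\Gamma''$ are free, and
the multiplication $\Gamma''e\otimes_ke\Gamma''\to\Gamma''$ is injective.
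\end{lemma}
\begin{proof}
Define $c_y\in\Gamma''$ by $c_n=\beta^n\alpha$ for $n\in\bbN$ and
$c_{y\wedge y'}=\gamma c_yc_{y'}$. By \eqref{eq:R1} and induction on $y$, we have
$\phi(a)c_y=c_ya$. For $h=(y_1,\ldots,y_n,0,0,\ldots)\in I$ put
$b_h=c_{y_1}\cdots c_{y_n}e$. This is well defined because $\alpha e=e$, and
$b_{(y,h)}=c_yb_h$. The relations \eqref{eq:R0} and their transposes give
\begin{gather*}
\beta c_y=c_{y^+},\qquad\beta^*c_{y^+}=c_y,\qquad\beta^*c_0=0,\qquad
\alpha^*c_y=\delta_{y,0},\\
\gamma^*c_n=0,\qquad\gamma^*c_{y\wedge y'}=c_yc_{y'},\qquad
ec_y=e\alpha^*c_y=\delta_{y,0}\,e.
\end{gather*}
So the span of the $b_h$ is stable under the seven letters $g$. It is stable
under the $g'$ too, since $g'b_{(y,h)}=c_ygb_h$. Hence it equals $\Gamma''e$. By
transposition, the $b_h^*$ span $e\Gamma''$. The products $b_hb_{h'}^*$ act on
$kI$ as the matrix units, so they are linearly independent. Finally,
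$eb_h=\delta_{h,0}\,e$.
\end{proof}

By Lemma~\ref{lem:ideal} and \eqref{eq:quot}, the sequence $k\to\Gamma''\to S_k$
is exact. Since $\Gamma''$ is acyclic, $U(S_k)\simeq\one[1]$. The theorem follows
by tensoring with $U(\cA)$. \qed

\end{document}
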